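\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Defi}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{step}{Step}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fin}{\hfill$\square$\medskip}

\title{Prescribing critical functions by a linear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Humbert and Vaugon showed that on a closed manifold of dimension $n\geq4$,
other than the conformal sphere, every smooth function which is positive
somewhere is critical for some conformal metric. We give a short proof in
which the conformal factor solves a linear equation. We also give a direct
proof of the criticality criterion that their argument takes from blow-up
theory. Both proofs work for $n=3$ as well.
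\end{abstract}

\noindent{\bf Keywords:} Critical functions, sharp Sobolev inequalities,
Green's function.

\noindent{\bf Mathematics Classification:} 53C21, 46E35, 58J05.

\section{Introduction}
\subsection{Critical functions}

Throughout, $(M,g)$ is a compact connected Riemannian manifold without
boundary, of dimension $n\geq3$, with scalar curvature $S_g$ and Laplacian
$\Delta_g=-\operatorname{div}_g\nabla$. We write
$$N=\frac{2n}{n-2},\qquad \sigma_g=\frac{n-2}{4(n-1)}S_g,\qquad
\Lambda=K(n,2)^{-2}=\frac{n(n-2)}{4}\,\omega_n^{2/n},$$
where $\omega_n$ is the volume of the unit sphere $S^n$. Thus
$\Lambda\|v\|_N^2\leq\|\nabla v\|_2^2$ is the sharp Sobolev inequality of
$\R^n$. For $h\in C^\infty(M)$ and $u$ in the Sobolev space $H_1^2(M)$, put
$$Q_h(u)=\int_M\big(|\nabla u|_g^2+hu^2\big)\,dv_g,\qquad
\mu_h=\inf_{u\neq0}\frac{Q_h(u)}{\|u\|_N^2}.$$
The number $\mu_h$ is nondecreasing in $h$ and, by H\"older's inequality,
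continuous in $h$ for the uniform norm. It never exceeds $\Lambda$
(Aubin \cite{a1}). Hebey and Vaugon introduced the following notions to study
extremal functions for the sharp Sobolev inequality on $M$.

\begin{Defi}[Hebey, Vaugon \cite{hv2}]
With respect to $g$, a function $h\in C^\infty(M)$ is called
\begin{itemize}
\item subcritical when $\mu_h<\Lambda$;
\item weakly critical when $\mu_h=\Lambda$;
\item critical when it is weakly critical and no other smooth function
$h'\leq h$ is weakly critical.
\end{itemize}
\end{Defi}

These notions are conformally covariant. Let $\tilde g=u^{N-2}g$ with $u$
smooth and positive, and define $\tilde h$ by
$\Delta_gu+hu=\tilde hu^{N-1}$. The bijection $h\mapsto\tilde h$ preserves
pointwise inequalities and sends $\sigma_g$ to $\sigma_{\tilde g}$. Moreover,
with the metric shown in the notation,
\begin{equation}\label{conf}
Q_{\tilde g,\tilde h}(\varphi)=Q_{g,h}(u\varphi),\qquad
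\|\varphi\|_{L^N(\tilde g)}=\|u\varphi\|_{L^N(g)}.
\end{equation}
So $f$ is critical for $\tilde g$ exactly when
$$\F(u)=fu^{N-2}-\frac{\Delta_gu}{u}$$
is critical for $g$.

\subsection{The problem}

Which functions become critical after a conformal change of metric? For
$n\geq4$, the following answer is the theorem of Humbert and Vaugon
\cite{huv}, who left the case $n=3$ open.

\medskip
\noindent{\bf Main theorem.} {\it Suppose that $n\geq3$ and that $(M,g)$ is not
conformally diffeomorphic to the round sphere. A function $f\in C^\infty(M)$
is critical for some metric in the conformal class of $g$ if and only if
$\max_Mf>0$.}
\medskip

We keep the general scheme of \cite{huv}. One looks for a path $(u_t)$ along
which $\F(u_t)$ stays above $\sigma_g$ and passes from subcritical to weakly
critical. One stops at the first weakly critical function and applies a
criticality criterion, Theorem \ref{prel}(ii) below. In \cite{huv} the path
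consists of powers of a minimizer for a nonlinear problem with exponent close
to $N$. Controlling it requires a concentration analysis of these minimizers,
Moser iteration, and the extremal functions of Djadli and Druet \cite{dd}. The
criterion is quoted there, and rests on a second blow-up analysis
\cite{dd,hv2}. Collion \cite{c} follows the same method for a weighted version
of the problem.

Our path is $u_t=(\Delta_g+\sigma_g+t)^{-1}\rho$, where $\rho$ is one fixed
bump function, placed in a small ball on which $f>0$. Outside the ball,
$\F(u_t)$ is close to $\sigma_g+t$. Inside it a lower bound is enough, because
subcriticality can be detected by a test function that vanishes there. This
argument, given in Section 2.2, replaces all six steps of the proof in
\cite{huv}.

In Section 3 we prove the criterion too, without blow-up analysis, so that no
theorem of \cite{dd,hv1,hv2,huv} is assumed. We rely on four classical results.
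The last two are needed only in Section 3.

\begin{itemize}
\item[(R1)] (Aubin \cite{a1}, Schoen \cite{s}; see \cite{lp}.) The function
$\sigma_g$ is subcritical unless $(M,g)$ is conformally diffeomorphic to the
round sphere.

\item[(R2)] (See \cite[Appendix A]{dhr}.) If $\Delta_g+h$ is coercive, in
particular if $\mu_h>0$, then it is invertible on $C^\infty(M)$ and its
Green's function satisfies, for some $C=C(g,h)$,
$$C^{-1}d_g(x,y)^{2-n}\leq G(x,y)\leq C\,d_g(x,y)^{2-n}.$$

\item[(R3)] (Aubin \cite{a1}.) If $0<\mu_h<\Lambda$, there is a smooth $u>0$
with $\|u\|_N=1$ and $\Delta_gu+hu=\mu_hu^{N-1}$.

\item[(R4)] (Bianchi and Egnell \cite{be}.) Call \emph{bubble} any function
$U(x)=\alpha(\lambda^2+|x|^2)^{1-n/2}$ on $\R^n$, with $\alpha\in\R$ and
$\lambda>0$. For each $v\in C_c^\infty(\R^n)$ there are a bubble $U$ and a
point $y\in\R^n$ such that
$$\|\nabla(v-U(\cdot-y))\|_2^2\leq
C(n)\big(\|\nabla v\|_2^2-\Lambda\|v\|_N^2\big).$$
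\end{itemize}

\section{Proof of main theorem}

When no metric is mentioned, criticality refers to $g$.

\subsection{A preliminary result}

\begin{theorem}\label{prel}
{\rm(i)} Every sufficiently large constant is weakly critical.

\noindent{\rm(ii)} A weakly critical function $h>\sigma_g$ which is a uniform
limit of subcritical functions is critical.
\end{theorem}

Part (i) is due to Hebey and Vaugon \cite{hv1}. For $n\geq4$, part (ii) comes
from \cite{dd,hv2}, and is the result stated without proof in
\cite[Section 2.1]{huv}. Both parts are proved in Section 3.

\subsection{Proof of main theorem}

If $f\leq0$, the test function $1$ shows that $f$ is subcritical for every
metric. Assume from now on that $f(x_0)>0$ for some $x_0\in M$. We must find a
smooth $u>0$ for which $\F(u)$ is critical. Write $h_t=\sigma_g+t$.

\begin{step}\label{s1}
There are numbers $0<\varepsilon<a<b$, a ball $B$ centred at $x_0$ with
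$\inf_Bf>0$, and a smooth function $\varphi$ vanishing on $B$, such that
$$\mu_{h_a}>0,\qquad Q_{h_{a+\varepsilon}}(\varphi)<\Lambda\|\varphi\|_N^2,
\qquad \mu_{h_{b-\varepsilon}}=\Lambda.$$
\end{step}

The continuous function $t\mapsto\mu_{h_t}$ is less than $\Lambda$ at $t=0$ by
(R1), and equals $\Lambda$ for large $t$ by Theorem \ref{prel}(i). Choose $a>0$
with $0<\mu_{h_a}<\Lambda$. Cutting off a smooth function at distance $r$ from
$x_0$ changes it by $O(r^{(n-2)/2})$ in $H_1^2(M)$, so smooth functions
vanishing near $x_0$ are dense. One of them, $\varphi$, therefore satisfies
$Q_{h_a}(\varphi)<\Lambda\|\varphi\|_N^2$. Now take $\varepsilon$ and $B$ small
and $b$ large.

\begin{step}\label{s2}
There are smooth functions $u_t>0$, $t\in[a,b]$, such that $t\mapsto\F(u_t)$
is continuous for the uniform norm and
\begin{equation}\label{path}
|\F(u_t)-h_t|\leq\varepsilon\ \text{ on }M\setminus B,\qquad
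\F(u_t)\geq h_t\ \text{ on }B.
\end{equation}
\end{step}

Let $\delta>0$, and let $r>0$ be less than half the radius of $B$. In this step
the constants $C$ do not depend on $\delta$, $r$ or $t$. Take a smooth function
$\rho$ supported in $B(x_0,r)$ with
$$\int_M\rho\,dv_g=\delta,\qquad 0\leq\rho\leq C\delta r^{-n}.$$
By (R2), for each $t\in[a,b]$ the linear equation
$$\Delta_gu_t+h_tu_t=\rho$$
has a unique solution, which is smooth and positive. It satisfies
\begin{equation}\label{F}
\F(u_t)-h_t=\frac{fu_t^{N-1}-\rho}{u_t}.
\end{equation}
For $s\leq t$ we have $(\Delta_g+h_s)(u_s-u_t)=(t-s)u_t$, so the maximum
principle gives $0\leq u_s-u_t\leq(t-s)(\Delta_g+h_a)^{-1}u_a$. Hence $u_t$ is
continuous in $t$ for the uniform norm, and by (\ref{F}) so is $\F(u_t)$. Also
$u_b\leq u_t\leq u_a$, so that (R2), applied to $h_a$ and $h_b$, yields
$$u_t\leq C\delta\ \text{ on }M\setminus B,\qquad
u_t\geq C^{-1}\delta r^{2-n}\ \text{ on }B(x_0,r).$$

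On $M\setminus B$ we have $\rho=0$, so (\ref{F}) is at most $C\delta^{N-2}$ in
absolute value. Fix $\delta$ so that this is at most $\varepsilon$. On
$B\setminus B(x_0,r)$ we have $\rho=0$ and $f>0$, so (\ref{F}) is positive. On
$B(x_0,r)$, since $(n-2)(N-1)=n+2$,
$$fu_t^{N-1}-\rho\geq C^{-1}\delta^{N-1}r^{-n-2}-C\delta r^{-n},$$
which is positive once $r$ is small. This proves (\ref{path}).

\begin{step}
Conclusion.
\end{step}

Since $\varphi$ vanishes on $B$, Steps \ref{s1} and \ref{s2} give
$$Q_{\F(u_a)}(\varphi)\leq Q_{h_{a+\varepsilon}}(\varphi)
<\Lambda\|\varphi\|_N^2,\qquad \F(u_b)\geq h_{b-\varepsilon}.$$
Thus $\F(u_a)$ is subcritical and $\F(u_b)$ is weakly critical. By continuity
there is a least $t_0\in(a,b]$ for which $\F(u_{t_0})$ is weakly critical. This
function is the uniform limit of the subcritical functions $\F(u_t)$ as
$t\uparrow t_0$, and $\F(u_{t_0})\geq h_{a-\varepsilon}>\sigma_g$. It is
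critical by Theorem \ref{prel}(ii). Hence $f$ is critical for the metric
$u_{t_0}^{N-2}g$. \fin

\section{Proof of the preliminary result}

Both parts of Theorem \ref{prel} follow from a local inequality.

\begin{lemma}\label{loc}
If $h$ is smooth and $h(x_0)>\sigma_g(x_0)$, then $x_0$ has a neighbourhood $V$
such that $Q_h(u)\geq\Lambda\|u\|_N^2$ for all $u\in C_c^\infty(V)$.
\end{lemma}

This inequality is known to follow from Druet's local isoperimetric inequality
\cite{d1}; see \cite{h}. In Section 3.2 we derive it from the Euclidean
inequality (R4) instead.

\subsection{From the local inequality to Theorem \ref{prel}}

For (i) we use Aubin's partition of unity argument \cite{a2}. The comparison of
the $L^2$ and $L^1$ norms in (ii) is a quantitative form of the
$L^2$-concentration argument of \cite{dd}; see also the local to global
argument in \cite{lr}.

\medskip
\noindent{\bf Proof of (i).} Fix $h>\sigma_g$. Choose finitely many smooth
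functions $\xi_j$ with $\sum\xi_j^2=1$, each supported in a neighbourhood given
by Lemma \ref{loc}. For smooth $u$, the triangle inequality in $L^{N/2}$ gives
$$\Lambda\|u\|_N^2\leq\Lambda\sum_j\|\xi_ju\|_N^2\leq\sum_jQ_h(\xi_ju)
=Q_{h+\sum|\nabla\xi_j|^2}(u).$$
So every constant above $h+\sum|\nabla\xi_j|^2$ is weakly critical. \fin

\noindent{\bf Proof of (ii).} Fix $\varepsilon>0$ with
$h-2\varepsilon>\sigma_g$. Cover $M$ by balls $B_1,\dots,B_k$ so small that
Lemma \ref{loc} applies to $h-2\varepsilon$ on each concentric ball $3B_j$. Fix
smooth functions $\zeta_j,\eta_j:M\to[0,1]$ with
$$\zeta_j=1\text{ on }2B_j,\quad\operatorname{supp}\zeta_j\subset3B_j,\qquad
\eta_j=0\text{ on }B_j,\quad\eta_j=1\text{ outside }2B_j.$$

Let $\tau\in(0,\varepsilon)$ be small. The constants $C$ below do not depend on
$\tau$. The function $h-\tau$ lies below a subcritical function, so
$\mu=\mu_{h-\tau}$ belongs to $(0,\Lambda)$. By (R3) there is a smooth $u>0$
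with
\begin{equation}\label{eq}
\Delta_gu+hu=\tau u+\mu u^{N-1},\qquad\|u\|_N=1.
\end{equation}
We claim that
\begin{equation}\label{claim}
\|u\|_2\leq C\min_Mu.
\end{equation}

For smooth $\xi$, multiply (\ref{eq}) by $\xi^2u$, integrate, and use
H\"older's inequality:
\begin{equation}\label{test}
Q_h(\xi u)\leq\int_M\big(|\nabla\xi|^2+\varepsilon\xi^2\big)u^2\,dv_g
+\Lambda\|\xi u\|_N^2\Big(\int_{\{\xi\neq0\}}u^N\,dv_g\Big)^{2/n}.
\end{equation}
Pick $j$ with $\int_{B_j}u^Ndv_g\geq1/k$, and write $\zeta=\zeta_j$,
$\eta=\eta_j$. For $\xi=\zeta$, the left side of (\ref{test}) is at least
$\Lambda\|\zeta u\|_N^2+2\varepsilon\|\zeta u\|_2^2$ by the choice of $B_j$.
Hence
$$\varepsilon\|\zeta u\|_2^2\leq\int_M|\nabla\zeta|^2u^2\,dv_g
\leq C\|\eta u\|_2^2.$$
For $\xi=\eta$, the left side is at least $\Lambda\|\eta u\|_N^2$ because $h$
is weakly critical. Hence
$$\Lambda\big(1-(1-1/k)^{2/n}\big)\|\eta u\|_N^2\leq C\|u\|_2^2.$$
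As $\zeta^2+\eta^2\geq1$, these two bounds and H\"older's inequality give, with
$\theta=\frac{2}{n+2}$,
$$\|u\|_2\leq C\|\eta u\|_2\leq C\|\eta u\|_1^{\theta}\|\eta u\|_N^{1-\theta}
\leq C\|u\|_1^{\theta}\|u\|_2^{1-\theta}.$$
So $\|u\|_2\leq C\|u\|_1$. Finally, $\psi=\Delta_gu+hu$ is positive by
(\ref{eq}). Green's representation formula and the two bounds in (R2) give
$\|u\|_1\leq C\|\psi\|_1$ and $\|\psi\|_1\leq C\min_Mu$. This proves
(\ref{claim}).

Now let $h'\leq h$ be weakly critical. Then
$Q_{h'}(u)\geq\Lambda>Q_{h-\tau}(u)$, and therefore
$$(\min_Mu)^2\int_M(h-h')\,dv_g\leq\int_M(h-h')u^2\,dv_g
\leq\tau\|u\|_2^2\leq C\tau(\min_Mu)^2.$$
Dividing by $(\min_Mu)^2$ and letting $\tau\to0$, we get $h'=h$. \fin

\noindent{\bf Remark.} It is stated in \cite{huv} that the criterion fails for
$n=3$. The earlier proofs go through the stronger conclusion that $\mu_h$ is
attained, and it is for this that they need $n\geq4$. We neither claim nor use
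attainment. See Druet \cite{d2} for critical functions in dimension three.

\subsection{Proof of the local inequality}

In normal coordinates the metric is Euclidean in the radial direction. If the
origin is well chosen, the main error therefore involves only the distance to a
bubble, which (R4) controls. Splitting a function into a bubble and a remainder
is a familiar device, used for a finer inequality by Li and Ricciardi
\cite{lr}. Euclidean stability is also used to absorb localization errors by
Frank, Jin, Wang and Xiong \cite{fjwx}, for constrained inequalities on the
sphere.

We first remove the translation from (R4). Put
$m(v)=\int_{\R^n}\frac{x}{|x|}|v|^Ndx$.

\begin{lemma}\label{cent}
Let $v\in C_c^\infty(\R^n)$ satisfy $\|v\|_N=1$ and $m(v)=0$, and write
$\|\nabla v\|_2^2=\Lambda+\kappa^2$ with $\kappa\geq0$. Then
$\|\nabla(v-U)\|_2\leq C(n)\kappa$ for some bubble $U$.
\end{lemma}

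\noindent{\bf Proof.} We may assume that $\kappa$ is below a small dimensional
constant, since otherwise $U=0$ will do. Take $U$ and $y$ from (R4), and put
$U_y=U(\cdot-y)$. After a dilation we may assume that
$U=\alpha(1+|x|^2)^{1-n/2}$. Sobolev's inequality gives
$\|v-U_y\|_N\leq C\kappa$, whence $C^{-1}\leq|\alpha|\leq C$ and
$|m(U_y)|\leq C\kappa$. Now
$$m(U_y)=|\alpha|^N\nabla\Phi(y),\qquad\text{where }\
\Phi(y)=\int_{\R^n}\frac{|x+y|}{(1+|x|^2)^n}\,dx.$$
The function $\Phi$ is smooth and even. Its Hessian is positive definite,
because that of $y\mapsto|x+y|$ is nonnegative with kernel $\R(x+y)$.
Integrating along rays from $0$ gives $|\nabla\Phi(y)|\geq C^{-1}\min(|y|,1)$.
Since $\nabla U$ and $\nabla^2U$ belong to $L^2$, we conclude that
$\|\nabla(U_y-U)\|_2\leq C\min(|y|,1)\leq C\kappa$. \fin

\noindent{\bf Proof of Lemma \ref{loc}.} By (\ref{conf}) the statement is
conformally invariant. Replace $g$ by $e^{2\phi}g$, where $d\phi(x_0)=0$ and
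$\nabla^2\phi(x_0)$ is the Schouten tensor of $g$ at $x_0$. Then
$\operatorname{Ric}_g(x_0)=0$, as in \cite{lp}, and the hypothesis reads
$h(x_0)>0$. Let $r$ be small and let $u\in C_c^\infty(B(x_0,r))$ with
$\|u\|_N=1$. The constants $C$ below do not depend on $r$ or $u$.

Let $p\in M$ minimize $D(p)=\int_Md_g(p,\cdot)|u|^Ndv_g$. Then
$$d_g(p,x_0)-r\leq D(p)\leq D(x_0)\leq r.$$
So $u$ is supported in $B(p,3r)$, and $|\operatorname{Ric}_g(p)|\leq Cr$. We
work in normal coordinates at $p$, on the ball $|x|<3r$, and write
$dv_g=J\,dx$. Norms without a subscript $g$ are Euclidean. The Taylor expansion
$J=1-\frac16\operatorname{Ric}_p(x,x)+O(|x|^3)$ and its derivative give
\begin{equation}\label{J}
|J-1|\leq Cr|x|^2,\qquad|\nabla J|\leq Cr|x|.
\end{equation}

Set $v=J^{1/N}u$, extended by zero to $\R^n$, so that $\|v\|_N=1$.
Differentiating under the integral sign gives $m(v)=-\nabla D(p)=0$. By
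Lemma \ref{cent} we can write $v=U+w$, where $U$ is a bubble and
$$\|\nabla v\|_2^2=\Lambda+\kappa^2,\qquad\|\nabla w\|_2\leq C\kappa.$$

We make three pointwise estimates on $|x|<3r$. First, by (\ref{J}),
$$J|\nabla u|_g^2=J^{2/n}\Big|\nabla v-\frac vN\nabla\log J\Big|_g^2
\geq|\nabla v|_g^2-Cr\big(|x|^2|\nabla v|^2+v^2\big).$$
Next, $U$ is radial, so the Gauss lemma gives
$(g^{ij}-\delta^{ij})\partial_jU=0$. Hence
$$|\nabla v|_g^2=|\nabla v|^2+(g^{ij}-\delta^{ij})\partial_iw\,\partial_jw
\geq|\nabla v|^2-Cr^2|\nabla w|^2.$$
Last, $|x||\nabla U|\leq(n-2)|U|$, so that
$$|x|^2|\nabla v|^2\leq C\big(v^2+w^2+|\nabla w|^2\big).$$
Combine these and integrate over $|x|<3r$. On this ball
$\int w^2dx\leq C\|w\|_N^2\leq C\kappa^2$ by the H\"older and Sobolev
inequalities. We obtain
$$Q_h(u)\geq\Lambda+(1-Cr)\kappa^2+\int_M(h-Cr)u^2\,dv_g.$$
Since $h(x_0)>0$ and $u$ is supported in $B(x_0,r)$, the right side is at least
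$\Lambda$ when $r$ is small. \fin

\begin{thebibliography}{99}

\bibitem{a1} T. Aubin, \'Equations diff\'erentielles non lin\'eaires et
probl\`eme de Yamabe concernant la courbure scalaire, {\it J. Math. Pures
Appl.} 55 (1976), 269--296.

\bibitem{a2} T. Aubin, Probl\`emes isop\'erim\'etriques et espaces de Sobolev,
{\it J. Differential Geom.} 11 (1976), 573--598.

\bibitem{be} G. Bianchi and H. Egnell, A note on the Sobolev inequality,
{\it J. Funct. Anal.} 100 (1991), 18--24.

\bibitem{c} S. Collion, Critical functions and elliptic PDE on compact
Riemannian manifolds, {\it Adv. Differential Equations} 12 (2007), 55--120.

\bibitem{dd} Z. Djadli and O. Druet, Extremal functions for optimal Sobolev
inequalities on compact manifolds, {\it Calc. Var. Partial Differential
Equations} 12 (2001), 59--84.

\bibitem{d1} O. Druet, Sharp local isoperimetric inequalities involving the
scalar curvature, {\it Proc. Amer. Math. Soc.} 130 (2002), 2351--2361.

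\bibitem{d2} O. Druet, Optimal Sobolev inequalities and extremal functions. The
three-dimensional case, {\it Indiana Univ. Math. J.} 51 (2002), 69--88.

\bibitem{dhr} O. Druet, E. Hebey and F. Robert, {\it Blow-up theory for
elliptic PDEs in Riemannian geometry}, Mathematical Notes 45, Princeton
University Press, 2004.

\bibitem{fjwx} R. L. Frank, T. Jin, H.-Y. Wang and J. Xiong, Sharp Sobolev
inequalities under first moment constraints, arXiv:2610.20001.

\bibitem{h} E. Hebey, Sharp Sobolev inequalities for vector valued maps,
arXiv:math/0507359.

\bibitem{hv1} E. Hebey and M. Vaugon, Meilleures constantes dans le
th\'eor\`eme d'inclusion de Sobolev, {\it Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} 13 (1996), 57--93.

\bibitem{hv2} E. Hebey and M. Vaugon, From best constants to critical
functions, {\it Math. Z.} 237 (2001), 737--767.

\bibitem{huv} E. Humbert and M. Vaugon, The problem of prescribed critical
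functions, arXiv:math/0703705.

\bibitem{lp} J. M. Lee and T. H. Parker, The Yamabe problem, {\it Bull. Amer.
Math. Soc.} 17 (1987), 37--91.

\bibitem{lr} Y. Y. Li and T. Ricciardi, A sharp Sobolev inequality on
Riemannian manifolds, arXiv:math/0201232.

\bibitem{s} R. Schoen, Conformal deformation of a Riemannian metric to constant
scalar curvature, {\it J. Differential Geom.} 20 (1984), 479--495.

\end{thebibliography}
\end{document}
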